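# The Odderon and the Chiral Anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absence of an odderon signal in $\gamma p\to\pi^0X$ has been attributed to chiral symmetry, with an amplitude proportional to $m_\pi^2$. We show that the photon–pion–odderon coupling instead has a nonzero chiral limit, fixed by the axial anomaly. For three-gluon exchange this holds for any number of colours and includes all Fock states. At large $N_c$ we then prove that the evolved odderon couples asymptotically to the quark-number current, for fixed coupling and for a class of running-coupling and infrared-modified kernels. Odderon photoproduction of a $C=+1$ meson therefore becomes proportional to its Primakoff production, and the meson wave function drops out. At small $|t|$ the $\pi^0$, $a_2^0$ and $f_2$ cross sections are in the ratio $1:0.69:0.08$. At fixed coupling we obtain the normalisation in closed form. It indicates cross sections below the HERA limits without any chiral suppression.

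## 1 Introduction

Evidence for the odderon [1], the $C=-1$ partner of the pomeron, has come from the comparison of elastic $pp$ and $\bar pp$ scattering [2]. It has not been seen in the photoproduction of $C=+1$ mesons, to which the pomeron cannot contribute. A nonperturbative model [3] at $\sqrt s=20$ GeV and the H1 searches [4] at $\sqrt s\approx200$ GeV gave the following cross sections.

| meson | model | upper limit |
|---|---|---|
| $\pi^0$ | 300 nb | 49 nb |
| $a_2^0(1320)$ | 190 nb | 96 nb |
| $f_2(1270)$ | 21 nb | 16 nb |

Donnachie, Dosch and Nachtmann [5] argued that the $\pi^0$ amplitude is proportional to $m_\pi^2$. Dimensional analysis then suggested a reduction of the cross section by a factor between 50 and 2000. Ewerz and Nachtmann [6] developed the argument and concluded that the amplitude vanishes in the chiral limit for all $t$ and all photon virtualities. A later calculation at large virtuality [7] gives a nonzero amplitude proportional to the pion decay constant, but its method does not extend to real photons.

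Here we determine the chiral limit of the coupling, including its coefficient, and find that it is not zero. Our main result is the high-energy relation

$$\frac{d\sigma_{\rm odd}}{dt}(\gamma p\to MX)\simeq R_M^2\,W_X(s,t)\,\frac{d\sigma_\gamma}{dt}(\gamma\to M).\tag{1}$$

The last factor is the Primakoff cross section on a unit point charge, and $R_M$ is a known flavour factor. The function $W_X$ is the same for all $C=+1$ mesons $M$.

We work in the light-front eikonal description of high-energy scattering, with single odderon exchange and no absorptive corrections. The coupling derived in section 2 holds for any $N_c$. Relation (1) requires in addition the large-$N_c$ limit and linear dipole evolution with a kernel of the class defined in section 3. No form is assumed for the wave functions, only convergence conditions.

Several ingredients are known. The odderon solution with intercept one is due to Bartels, Lipatov and Vacca [8], and its dipole formulation is given in [9]. Running coupling was studied in [10]. Caron-Huot [11] traced the intercept to a $U(1)$ invariance of planar evolution, whose zero mode is central below. Prygarin, Madjuogang Sandeu and Shekh Yusuf [12] used the conserved overlap with this mode to study the branch point at next-to-leading order. The closest calculation to ours is that of Bartels, Braun, Colferai and Vacca [13]. Their fixed-coupling saddle point for a nonrelativistic $\eta_c$ is a special case of (1). What we add is a proof that the zero mode dominates without the help of conformal symmetry, and the identification of its coupling with a measurable form factor. For the pion this brings in the anomaly.

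## 2 Wave functions

Let the photon have large momentum $p^+$ and let the momentum transfer $\mathbf q$ be transverse, so that $t=-q^2$. Bold symbols are transverse vectors and the corresponding italic symbols are their lengths. The photon and the meson have light-front wave functions $\Psi_{\gamma,n}$ and $\Psi_{M,n}$ for $n$ partons at positions $\mathbf x_i$. We assume that their overlap converges absolutely,

$$\sum_n n^3\int|\Psi_{M,n}|\,|\Psi_{\gamma,n}|<\infty .\tag{2}$$

The quark-number current is $V^\mu=\sum_f\bar\psi_f\gamma^\mu\psi_f$. Its matrix element is the overlap [14]

$$V_M(\mathbf q)=\frac{\langle M|V^+(0)|\gamma\rangle}{2p^+}=\Big\langle M\Big|\sum_i n_i\,e^{i\mathbf q\cdot\mathbf x_i}\Big|\gamma\Big\rangle ,\tag{3}$$

where $n_i=1,-1,0$ for a quark, an antiquark and a gluon. We write $J_M$ for the same matrix element of the electromagnetic current, with charges in units of $e$.

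Three gluons with $C=-1$ couple through the impact factor

$$\Phi_M=d^{abc}\sum_{i,j,l}\big\langle M\big|T_i^aT_j^bT_l^c\,e^{i(\mathbf k_1\cdot\mathbf x_i+\mathbf k_2\cdot\mathbf x_j+\mathbf k_3\cdot\mathbf x_l)}\big|\gamma\big\rangle ,\tag{4}$$

where $\mathbf k_1+\mathbf k_2+\mathbf k_3=\mathbf q$ and $T_i^a$ is the colour generator of parton $i$. The following holds.

- If $k_1,k_2,k_3\to\infty$ at fixed $\mathbf q$, then

$$\Phi_M\to C_3\,V_M(\mathbf q),\qquad C_3=\frac{(N_c^2-1)(N_c^2-4)}{4N_c^2}.\tag{5}$$

To see this, separate the one-body terms $i=j=l$, as is customary for the proton [15]. The cubic Casimir $d^{abc}T^a_iT^b_iT^c_i$ equals $C_3n_i$, since it changes sign under conjugation and the adjoint representation is self-conjugate. These terms therefore sum to $C_3V_M$ for all $\mathbf k_j$.

In each remaining term some parton absorbs exactly one gluon. Say that parton $l$ absorbs $\mathbf k_3$, and eliminate $\mathbf k_1$ in favour of $\mathbf q$. The integrand then contains $e^{i\mathbf k_3\cdot(\mathbf x_l-\mathbf x_i)}$, and the term tends to zero by the Riemann–Lebesgue lemma. Condition (2) allows the limit to be taken inside the sum over Fock states. This proves (5).

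For the pion, up to a phase,

$$V_\pi=\frac e2\,(\boldsymbol\epsilon\times\mathbf q)\,F_V(t),\qquad F_V(0)\big|_{m_\pi=0}=\frac{N_c\,{\rm tr}(\tau^3Q)}{4\pi^2F_\pi}=\frac{N_c}{4\pi^2F_\pi}.\tag{6}$$

Here $\boldsymbol\epsilon$ is the photon polarisation, $Q={\rm diag}(\frac23,-\frac13)$ and $F_\pi\approx92$ MeV. The value at $t=0$ is the anomaly theorem [16] for one electromagnetic and one quark-number current. Combining (5) and (6) gives the next statement.

- For $N_c=3$, in the chiral limit and at small $|t|$, the impact factor at large gluon momenta is

$$\Phi_\pi\to\frac{5e}{12\pi^2F_\pi}\,\boldsymbol\epsilon\times\mathbf q .\tag{7}$$

The argument of [5,6] uses no property of the target and would make $\Phi_\pi$ vanish, so we should identify the step that fails. In [6] the divergence of the axial current gives the quark mass $\hat m$ times the loop ${\rm tr}[S\gamma_5S\gamma^\nu]$, where $S$ is the propagator in a fixed gluon potential. At $\hat m=0$ the propagator anticommutes with $\gamma_5$ and the trace vanishes. Expansion in $\hat m$ gives a second power of the mass. Its coefficient is then assumed to stay finite after the functional integration, apart from the pion pole.

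Apply the same steps to the vacuum correlator $\Pi^{\mu\nu}(k)$ of two isovector axial currents. The loop ${\rm tr}[S\gamma_5S\gamma^\nu\gamma_5]$ vanishes at $\hat m=0$ for the same reason, and one would obtain $k_\mu\Pi^{\mu\nu}=O(\hat m^2)$. But the pion pole contributes $F_\pi^2m_\pi^2k^\nu/(k^2-m_\pi^2)$, which is of first order in $\hat m$. When chiral symmetry is spontaneously broken, the mass expansion cannot be interchanged with the infinite-volume functional integral, because Dirac eigenvalues accumulate at zero [17]. The finiteness assumption of [6] is thus not justified.

Finally, $V_M$ can be measured. At large $N_c$ both currents and the meson attach to a single quark loop. The flavour matrices $T_M$ of the meson and $Q$ of the photon are diagonal. If the quarks in $M$ have equal masses, it follows for all $t$ and all helicities that

$$V_M=R_MJ_M,\qquad R_M=\frac{{\rm tr}(T_MQ)}{{\rm tr}(T_MQ^2)}.\tag{8}$$

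Thus $R_M=3$ for $\pi^0$ and $a_2^0$, $R_M=3/5$ for an ideally mixed $f_2$, and $R_M=3/2$ for charmonium.

## 3 Colour interaction

We now pass from the impact factor to the complete amplitude. Let $iO(\mathbf x,\mathbf y)$ be the $C$-odd part of the $S$-matrix of a colour dipole, for a given transition $p\to X$. It is antisymmetric in $\mathbf x$ and $\mathbf y$. Its Fourier component

$$f(\mathbf r)=\int d^2B\,e^{-i\mathbf q\cdot\mathbf B}\,O(\mathbf B+\mathbf r/2,\mathbf B-\mathbf r/2)$$

is odd in $\mathbf r$. We keep $\mathbf q\ne0$ fixed throughout.

At large $N_c$ each Fock state is a chain of dipoles [18]. The quark is at $\mathbf x_1$, the antiquark is at $\mathbf x_n$, and the gluons lie between them in colour order. Single odderon exchange gives $\sum_iO(\mathbf x_i,\mathbf x_{i+1})$. Writing $[\rho,f]=\int d^2r\,\rho f$, we have

$$\frac{d\sigma}{dt}=\frac{|A_{MX}|^2}{4\pi},\qquad A_{MX}=[\rho_M,f],\tag{9}$$

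where $\rho_M(\mathbf r)$ is the odd part of

$$\Big\langle M\Big|\sum_ie^{i\mathbf q\cdot(\mathbf x_i+\mathbf x_{i+1})/2}\,\delta^2(\mathbf r-\mathbf x_i+\mathbf x_{i+1})\Big|\gamma\Big\rangle .$$

Define

$$u(\mathbf r)=2\sin(\mathbf q\cdot\mathbf r/2),\qquad g(\rho)=[\rho,u].$$

In $g(\rho_M)$ the gluon positions cancel between neighbouring dipoles, so that

$$i\,g(\rho_M)=\Big\langle M\Big|\sum_i\big(e^{i\mathbf q\cdot\mathbf x_i}-e^{i\mathbf q\cdot\mathbf x_{i+1}}\big)\Big|\gamma\Big\rangle=V_M(\mathbf q).\tag{10}$$

The dependence on the rapidity $Y=\ln(s/s_0)$ follows from the linear dipole equation [9]. With $\mathbf r=\mathbf a+\mathbf b$ it reads

$$\partial_Yf(\mathbf r)=-\int d^2a\,K\,Df(\mathbf a,\mathbf b)\equiv-Hf(\mathbf r),$$

$$Df(\mathbf a,\mathbf b)=f(\mathbf a+\mathbf b)-e^{i\mathbf q\cdot\mathbf b/2}f(\mathbf a)-e^{-i\mathbf q\cdot\mathbf a/2}f(\mathbf b).\tag{11}$$

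Substitution shows that $Du=0$. This is the zero mode of [11].

We allow any kernel of the form

$$K=\frac{w(a,b,r)}{m(r)},\qquad0<w\le\frac{\rm const}{a^2b^2r^2},\qquad0<m\le\frac{\rm const}{r^4},\tag{12}$$

with $m$ continuous and $w$ symmetric in its three arguments. The leading-logarithmic kernel $K=\bar\alpha r^2/(2\pi a^2b^2)$, where $\bar\alpha=N_c\alpha_s/\pi$, has this form with $m=r^{-4}$. The class also contains two running-coupling kernels, provided the coupling is frozen in the infrared:

- $\bar\alpha\to\bar\alpha(\min(a,b,r))$, with $m=r^{-4}$;
- $\bar\alpha\to\bar\alpha(a)\bar\alpha(b)/\bar\alpha(r)$, with $m=\bar\alpha(r)^2r^{-4}$.

Any of these may be multiplied by a positive, bounded, symmetric factor that damps large dipoles.

We use the scalar product $\langle f_1,f_2\rangle=\int d^2r\,m\,f_1^*f_2$ on odd functions. Up to a phase, $Df$ is the combination $O(\mathbf x,\mathbf y)+O(\mathbf y,\mathbf z)+O(\mathbf z,\mathbf x)$ for the mode $O=e^{i\mathbf q\cdot(\mathbf x+\mathbf y)/2}f(\mathbf x-\mathbf y)$. This combination is totally antisymmetric in the three points, while $w$ is totally symmetric. Averaging $\langle f,Hf\rangle$ over cyclic permutations of the points therefore gives

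$$E(f)\equiv\langle f,Hf\rangle=\frac13\int d^2a\,d^2b\;w\,|Df|^2 .\tag{13}$$

On the functions with finite norm and finite $E$ this form is closed, by Fatou's lemma. It is densely defined because smooth functions supported in an annulus have finite $E$. We take $H\ge0$ to be the associated self-adjoint operator, so that $f_Y=e^{-YH}f_0$.

Positivity alone does not show that $u$ dominates. In general $u$ is not normalisable, and at fixed coupling there is no spectral gap. What replaces a gap is the identity

$$Df(\mathbf a,\mathbf b)-Df(\mathbf b,\mathbf a)=i\,\big(u(\mathbf a)f(\mathbf b)-f(\mathbf a)u(\mathbf b)\big),$$

which follows directly from (11). Since $w$ is symmetric in $a$ and $b$, it implies

$$\int d^2a\,d^2b\;w\,\big|f(\mathbf a)u(\mathbf b)-u(\mathbf a)f(\mathbf b)\big|^2\le12\,E(f).\tag{14}$$

Fix a real, odd, bounded function $\eta$ with support in $1\le qr\le2$ and with $g(\eta)=1$. We call an odd density $\rho$ *admissible* if $\int d^2r\,|\rho u|$ and $\int d^2r\,|\rho|^2/m$ are finite and

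$$c_\rho=\int d^2a\,d^2b\,\frac{|\rho(\mathbf a)|^2\,\eta(\mathbf b)^2}{w}<\infty .\tag{15}$$

For the three undamped kernels above it suffices that $\rho$ be locally bounded for $r>0$, with $\rho=O(r^{-2+\epsilon})$ at small $r$ and $\rho=O(r^{-3-\epsilon})$ at large $r$. For comparison, the pointlike photon wave function grows only as $1/r$. With a damped kernel the densities must fall correspondingly faster at large $r$.

Put $\rho'=\rho-g(\rho)\eta$. Then

$$[\rho',f]=\int d^2a\,d^2b\,\rho(\mathbf a)\eta(\mathbf b)\big(f(\mathbf a)u(\mathbf b)-u(\mathbf a)f(\mathbf b)\big).$$

The Cauchy–Schwarz inequality and (14) give

$$|[\rho',f]|^2\le12\,c_\rho\,E(f).\tag{16}$$

## 4 Energy dependence

The target enters through the initial condition $f_0$, which need not be perturbative. Set $\tau_X=mf_0$ and

$$\Delta(Y)=\langle\eta/m,\,e^{-YH}\eta/m\rangle .$$

The function $\Delta$ is positive and nonincreasing, and it depends on neither $M$ nor $X$. We shall prove the following.

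- For every kernel (12) one has $Y\Delta(Y)\to\infty$ as $Y\to\infty$. For all admissible $\rho_M$ and $\tau_X$,

$$A_{MX}=\Delta(Y)\Big[-i\,V_M(\mathbf q)\,g(\tau_X)+O\big((Y\Delta)^{-1/2}\big)\Big].\tag{17}$$

**The remainder.** Consider the positive Hermitian form $B(\rho,\tau)=\langle\rho/m,e^{-YH}\tau/m\rangle$, for which $A_{MX}=B(\rho_M^*,\tau_X)$. Let $f=e^{-YH}(\rho'/m)$. Since $\lambda e^{-\lambda Y}\le1/Y$ for $\lambda\ge0$, the spectral theorem gives $E(f)\le B(\rho',\rho')/Y$. Applying (16) to $\rho^*$, we find

$$B(\rho',\rho')^2=|[\rho'^*,f]|^2\le12c_\rho\,B(\rho',\rho')/Y .$$

Hence $B(\rho',\rho')\le12c_\rho/Y$. Now insert $\rho=g(\rho)\eta+\rho'$ and $\tau=g(\tau)\eta+\tau'$, and apply the Cauchy–Schwarz inequality to $B$. This gives

$$|A_{MX}-g(\rho_M)g(\tau_X)\Delta|\le\Big(|g(\rho_M)|\sqrt{c_\tau}+|g(\tau_X)|\sqrt{c_\rho}\Big)\sqrt{\frac{12\Delta}Y}+\frac{12\sqrt{c_\rho c_\tau}}Y.\tag{18}$$

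Together with (10) this proves (17), once we know that $Y\Delta\to\infty$.

**A trial function.** We use a logarithmic cut-off, as in the standard recurrence test for Dirichlet forms [19]. For $\ell\ge1$ let

$$h(r)=\begin{cases}0,&qr\le e^{-\ell},\\ 1+\ln(qr)/\ell,&e^{-\ell}\le qr\le1,\\ 1,&qr\ge1,\end{cases}$$

and put $f_\ell=hu$. Then $[\eta,f_\ell]=1$. From $|u|\le\min(qr,2)$ and (12) we have $\|f_\ell\|^2\le{\rm const}\;q^2\ell$. Because $Du=0$,

$$Df_\ell=e^{i\mathbf q\cdot\mathbf b/2}u(\mathbf a)\big(h(r)-h(a)\big)+e^{-i\mathbf q\cdot\mathbf a/2}u(\mathbf b)\big(h(r)-h(b)\big).$$

By symmetry it is enough to estimate (13) in the region $a\le b\le r$. There $b\ge r/2$ and $b\ln(r/b)\le r-b\le a$, so that

$$w\le\frac{\rm const}{a^2r^4},\qquad|Df_\ell|\le\frac{qa}\ell\Big(1+\ln\frac ra\Big).$$

There are three ranges of $r$.

1. For $qr<e^{-\ell}$ the function $Df_\ell$ vanishes.
2. For $e^{-\ell}<qr<2$ the integral over $\mathbf a$ is at most ${\rm const}\;q^2/(\ell^2r^2)$. The integral over $\mathbf r$ then gives ${\rm const}\;q^2/\ell$.
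3. For $qr>2$ we have $h(b)=h(r)=1$. Then $Df_\ell$ vanishes unless $qa<1$, where it is bounded by $qa|\ln qa|/\ell$. This range gives ${\rm const}\;q^2/\ell^2$.

Altogether $E(f_\ell)\le{\rm const}\;q^2/\ell$.

**The lower bound.** The variational principle for the resolvent gives

$$G(\omega)\equiv\int_0^\infty dY\,e^{-\omega Y}\Delta(Y)\ge\frac{[\eta,f_\ell]^2}{E(f_\ell)+\omega\|f_\ell\|^2}.$$

Taking $\ell=\omega^{-1/2}$, we obtain $G(\omega)\ge c\,\omega^{-1/2}$ for $\omega\le1$, with some $c>0$. In particular $I(Y)=\int_0^Y\Delta$ is unbounded.

Since $\Delta$ is nonincreasing, $G(\omega)\le I(Y)+\Delta(Y)/\omega$. For large $Y$ we may choose $\omega$ such that $c\,\omega^{-1/2}=2I(Y)$, and this gives

$$Y\Delta(Y)\ge\frac{c^2}4\,\frac Y{I(Y)} .$$

If $\Delta\to0$, then $I(Y)/Y\to0$ and the right side diverges. Otherwise $\Delta$ has a positive limit and $Y\Delta\to\infty$ trivially. This completes the proof of (17).

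The result applies in particular to massless quarks. The amplitude is analytic in ${\rm Re}\,Y>0$, so (6) and (17) have the following consequence.

- Let $\rho_\pi$ be admissible in the chiral limit, and let $q\neq0$ be small. If $g(\tau_X)\ne0$, the amplitude for $\gamma p\to\pi^0X$ with $\boldsymbol\epsilon\times\mathbf q\ne0$ is nonzero in that limit at all energies, except possibly at isolated ones. Its asymptotic dependence on the pion is given by (6).

**Fixed coupling.** In this case $\Delta$ can be calculated. We take $m=r^{-4}$. The operator $-H$ has eigenfunctions $rE_q^{n,\nu}(\mathbf r)$ with $n$ odd [20,9]. Its eigenvalues are $\bar\alpha\chi$, where

$$\chi(n,\nu)=2\psi(1)-2\,{\rm Re}\,\psi\Big(\frac{1+|n|}2+i\nu\Big).$$

At small $r$, $E_q^{n,\nu}$ is a sum of two waves $r^{\pm2i\nu}e^{\mp in\phi}$ with coefficients of unit modulus. Comparison with Fourier inversion in $(\ln r,\phi)$ fixes the weight in the completeness relation, and we have

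$$\Delta(Y)=\sum_{n\ {\rm odd}}\int_{-\infty}^\infty\frac{d\nu}{4\pi^2}\,e^{\bar\alpha\chi Y}\,\big|[\eta,rE_q^{n,\nu}]\big|^2 .$$

The maxima of $\chi$ are at $n=\pm1$, $\nu=0$, near which $\chi\simeq-2\zeta(3)\nu^2$. At these points the Bessel-function formula of Navelet and Peschanski (eq. (13) of their paper in [20]) reduces, with $y=q^*r/4$ in complex notation, to

$$|E_q^{\pm1,0}|=\frac\pi2\big|J_{1/2}(y)J_{-1/2}(y^*)+J_{-1/2}(y)J_{1/2}(y^*)\big|=\frac{2|u(\mathbf r)|}{qr}.$$

More precisely, $rE_q^{\pm1,0}$ equals $2u/q$ times a constant phase. The Gaussian integral over $\nu$ gives

$$\Delta(Y)\simeq\frac1{\pi q^2}\sqrt{\frac2{\pi\zeta(3)\bar\alpha Y}}\,.\tag{19}$$

As in [3], we now treat the proton as a quark–diquark dipole, with ends $\mathbf x'$ and $\mathbf y'$. For the initial condition we take three-gluon exchange,

$$O_0=-\frac{c_d\,\alpha_s^3}6L^3,\qquad L=\ln\frac{|\mathbf x-\mathbf x'|^2|\mathbf y-\mathbf y'|^2}{|\mathbf x-\mathbf y'|^2|\mathbf y-\mathbf x'|^2},\qquad c_d=\frac{d^{abc}d^{abc}}{16N_c^2}.$$

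For three colours $c_d=5/54$. The function $f_0$ is bounded. At small $r$ it is $O(r^3\ln r)$, because the term of order $r^2$ cancels by reflection about $\mathbf x'$ and about $\mathbf y'$. Hence $\tau_X$ is admissible.

Let $\varphi(\mathbf x)=e^{-i\mathbf q\cdot\mathbf x}$ and $P=\varphi(\mathbf x')-\varphi(\mathbf y')$. Then

$$-i\,g(\tau_X)=\int\frac{d^2x\,d^2y}{|\mathbf x-\mathbf y|^4}\,\big(\varphi(\mathbf x)-\varphi(\mathbf y)\big)\,O_0 .$$

We map the plane to a cylinder by the complex coordinate $\ln[(x-x')/(x-y')]$, and let $\xi+i\theta$ be the difference between the images of $\mathbf x$ and $\mathbf y$. Then $L=2\xi$, and $|\mathbf x-\mathbf y|^{-4}$ is replaced by $(2\cosh\xi-2\cos\theta)^{-2}$. At fixed $\xi$ and $\theta$, the integral of $\varphi(\mathbf x)-\varphi(\mathbf y)$ over the cylinder comes entirely from its two ends and equals $-2\pi\xi P$. Performing the $\theta$ integral, we obtain

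$$\int\frac{d^2x\,d^2y}{|\mathbf x-\mathbf y|^4}\big(\varphi(\mathbf x)-\varphi(\mathbf y)\big)L^3=-16\pi^2P\int_0^\infty d\xi\,\frac{\xi^4\cosh\xi}{\sinh^3\xi}=-48\pi^2\zeta(3)P .$$

We insert this and (19) in (17) and fold with the baryon wave functions. The result is as follows.

- At fixed coupling the asymptotic odderon amplitude is a Coulomb amplitude,

$$A_{MX}\simeq-\frac{4\pi\alpha_O}{q^2}\,V_M(\mathbf q)\,\langle X|P|p\rangle,\qquad\alpha_O=-2c_d\,\alpha_s^3\sqrt{\frac{2\zeta(3)}{\pi\bar\alpha Y}}\,.\tag{20}$$

For three colours $\alpha_O=-0.162\,\alpha_s^3/\sqrt{\bar\alpha Y}$. The limit is taken at fixed $q\neq0$ and is not uniform as $q\to0$, so (20) does not imply a massless pole. It also shows that targets with $g(\tau_X)\ne0$ exist.

## 5 Cross sections

Photon exchange with a unit point charge has the amplitude $-4\pi\alpha J_M/q^2$. Equations (8) and (17) therefore give (1), with

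$$W_X=\left|\frac{q^2\,\Delta\,g(\tau_X)}{4\pi\alpha}\right|^2 ,$$

whenever the leading term of (17) is nonzero. The same function applies to every meson helicity and to virtual photons. For the dipole target, $W_X=(\alpha_O/\alpha)^2|\langle X|P|p\rangle|^2$.

For a meson of spin $J$ and mass $m_M$, the Primakoff cross section is [21]

$$\frac{d\sigma_\gamma}{dt}=\frac{8\pi\alpha(2J+1)\Gamma_{\gamma\gamma}}{m_M^3\,|t|}\,F_M(t)^2,\qquad F_M(0)=1 .$$

We use two-photon widths of $7.8$ eV, $1.00$ keV and $2.6$ keV for $\pi^0$, $a_2$ and $f_2$ [22]. At small $|t|$ and for the same final state $X$, this gives

$$d\sigma(\pi^0):d\sigma(a_2^0):d\sigma(f_2)=1:0.69:0.08 .\tag{21}$$

The target, the coupling and the choice of kernel all cancel in these ratios. The model [3] gave $1:0.63:0.07$, so its treatment of the pion relative to the tensor mesons agrees with (21). Chiral suppression would have made the $a_2^0$ cross section at least 30 times the $\pi^0$ cross section. The ratio $a_2^0/\pi^0$ thus distinguishes sharply between the two pictures.

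The remaining numbers are estimates, since they apply asymptotic formulae at HERA energy. If the differences between the form factors $F_M$ are neglected, (21) converts the $\pi^0$ limit into about 34 nb for $a_2^0$ and 4 nb for $f_2$. These figures refer to the same range of $t$ and the same baryonic states as the $\pi^0$ search. They are three to four times smaller than the direct limits.

The absolute size can be estimated without excited-baryon wave functions. With $\mathbf r'=\mathbf x'-\mathbf y'$, closure gives

$$\sum_X|\langle X|P|p\rangle|^2=\big\langle2-2\cos(\mathbf q\cdot\mathbf r')\big\rangle\le\tfrac12|t|\,\langle r'^2\rangle .$$

We take the measured pion transition form factor $(1+|t|/\Lambda^2)^{-1}$, with $\Lambda^2\approx0.6\ {\rm GeV}^2$ [23]. Integrating the cross section from (20) over $t$, we find

$$\sigma(\gamma p\to\pi^0X)\lesssim\frac{36\pi\alpha\,\Gamma_{\gamma\gamma}}{m_\pi^3}\,\Lambda^2\langle r'^2\rangle\Big(\frac{\alpha_O}\alpha\Big)^2\approx16\ {\rm nb}\;\frac{\langle r'^2\rangle}{{\rm fm}^2}\Big(\frac{\alpha_O}\alpha\Big)^2 .\tag{22}$$

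The combination $\Gamma_{\gamma\gamma}/m_\pi^3$ has the finite chiral limit $\alpha^2/(64\pi^3F_\pi^2)$.

For $Y=10$ and $\langle r'^2\rangle=1\ {\rm fm}^2$, the right side of (22) is about 2, 8 and 25 nb for $\alpha_s=0.3$, $0.4$ and $0.5$. Couplings of this size describe the dip in elastic $pp$ scattering by three-gluon exchange [24]. All three values lie below the H1 limit. They are small because $|\alpha_O|$ is only of the order of the fine-structure constant.

## 6 Conclusions

The three-gluon coupling to the $\gamma\to\pi^0$ transition has a nonzero chiral limit, whose value at large gluon momenta is fixed by the anomaly. At large $N_c$, rapidity evolution with any kernel of the form (12) projects the amplitude onto the same current matrix element. The estimated factor $m_\pi^2$ of [5,6] is thereby replaced by relation (1), which treats pions and tensor mesons together. On this picture the three HERA null results share one cause, the smallness of the common factor $W_X$.

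We have not proved (1) for the full nonperturbative amplitude at $N_c=3$. Absorptive corrections and next-to-leading kernels lie outside the derivation, including the non-planar quark loops of [12]. So do running-coupling prescriptions that are not of the form (12). The corrections in (17) may decrease slowly with energy, and the values obtained from (22) are sensitive to $\alpha_s$. The most direct test of the result is the ratio (21).

## References

[1] L. Łukaszuk and B. Nicolescu, Lett. Nuovo Cim. 8 (1973) 405.

[2] D0 and TOTEM Collaborations, Phys. Rev. Lett. 127 (2021) 062003.

[3] E. R. Berger et al., hep-ph/9901376; E. R. Berger, A. Donnachie, H. G. Dosch and O. Nachtmann, hep-ph/0001270.

[4] H1 Collaboration, Phys. Lett. B544 (2002) 35; hep-ex/0112012. We use the limits as quoted in [5].

[5] A. Donnachie, H. G. Dosch and O. Nachtmann, *The Missing Odderon*, hep-ph/0508196.

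[6] C. Ewerz and O. Nachtmann, hep-ph/0608082; see also arXiv:0707.1507.

[7] R. Boussarie, Y. Hatta, L. Szymanowski and S. Wallon, arXiv:1912.08182.

[8] J. Bartels, L. N. Lipatov and G. P. Vacca, Phys. Lett. B477 (2000) 178.

[9] Y. V. Kovchegov, L. Szymanowski and S. Wallon, Phys. Lett. B586 (2004) 267; Y. Hatta, E. Iancu, K. Itakura and L. McLerran, Nucl. Phys. A760 (2005) 172.

[10] M. A. Braun, arXiv:0707.2314; J. Bartels, C. Contreras and G. P. Vacca, JHEP 04 (2020) 183.

[11] S. Caron-Huot, JHEP 05 (2015) 093; S. Caron-Huot and M. Herranen, arXiv:1604.07417.

[12] A. Prygarin, C. C. Madjuogang Sandeu and K. Shekh Yusuf, arXiv:2611.37918.

[13] J. Bartels, M. A. Braun, D. Colferai and G. P. Vacca, hep-ph/0102221.

[14] S. D. Drell and T.-M. Yan, Phys. Rev. Lett. 24 (1970) 181; D. E. Soper, Phys. Rev. D15 (1977) 1141.

[15] M. Fukugita and J. Kwieciński, Phys. Lett. B83 (1979) 119; A. Dumitru, G. A. Miller and R. Venugopalan, arXiv:1808.02501.

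[16] S. L. Adler, Phys. Rev. 177 (1969) 2426; J. S. Bell and R. Jackiw, Nuovo Cim. A60 (1969) 47; J. Wess and B. Zumino, Phys. Lett. B37 (1971) 95.

[17] T. Banks and A. Casher, Nucl. Phys. B169 (1980) 103.

[18] A. H. Mueller, Nucl. Phys. B415 (1994) 373.

[19] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter (1994).

[20] L. N. Lipatov, Sov. Phys. JETP 63 (1986) 904; H. Navelet and R. Peschanski, hep-ph/9703238.

[21] V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rep. 15 (1975) 181.

[22] Particle Data Group, Phys. Rev. D110 (2024) 030001.

[23] CLEO Collaboration, Phys. Rev. D57 (1998) 33.

[24] H. G. Dosch, C. Ewerz and V. Schatz, hep-ph/0201294.
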